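# On the Transfer of Convergence Guarantees to Nonconvex Constrained Optimization Problems with Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth nonconvex optimization problems in which the objective, the constraints, and their derivatives are evaluated with bounded and possibly adversarial errors. We show that such noise can be handled outside the solver. An online procedure converts the noisy evaluations into exact evaluations of one smooth function that is uniformly close to the true one. Hence the run of any deterministic solver becomes a noise-free run on a nearby problem. For first-order information, the Lipschitz constant of the gradient grows by a factor of 13 and the errors are optimal up to absolute constants. The bounds do not depend on the dimension or the number of evaluations, and the noise level need not be known. A second procedure covers derivatives of every order at a polylogarithmic loss. We then treat standard interior-point methods for noisy nonlinear inequality constraints. As the barrier parameter tends to zero, they reach an accuracy set by the noise alone. At nondegenerate solutions they identify the active set exactly and, with noisy second derivatives, converge quadratically.

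## 1 Introduction

Methods for nonlinear optimization rely on their function evaluations being consistent with one another. A line search, a trust-region ratio, and a quasi-Newton update all compare information at nearby points and presume that it comes from one smooth function. Noise destroys this consistency, and the established remedy is to redesign and reanalyze one algorithm at a time. Dezfulian and Wächter [8] asked whether interior-point methods can be adapted to noise at all. They gave a positive answer for bound constraints and conjectured that the identification of active constraints persists for general inequalities.

In this paper we consider
$$
\min_{x\in\mathbb R^n} f(x)\quad\text{s.t.}\quad c(x)\ge 0, \tag{1.1}
$$
where $f:\mathbb R^n\to\mathbb R$ and $c:\mathbb R^n\to\mathbb R^m$ are smooth and possibly nonconvex. All evaluations carry bounded errors that cannot be reduced and have no statistical structure.

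We leave the solver unchanged and repair the evaluations instead. The difficulty is that an answer cannot be revised once the solver has seen it. Each answer must agree with all earlier ones, and the corrections needed for this must not build up over time.

### 1.1 Contributions

Our main result is a transfer theorem (Theorem 3.7). Suppose a function $h$ has an $L$-Lipschitz gradient, and its values and gradients are observed with errors at most $\epsilon_0$ and $\epsilon_1$. Using one noisy evaluation per query, we return the exact values and gradients of a function $\hat h$ with a $13L$-Lipschitz gradient such that
$$
|\hat h-h|\le 3\epsilon_0+\tfrac{3\epsilon_1^2}{2L},\qquad \|\nabla\hat h-\nabla h\|\le 8\sqrt{L\epsilon_0}+6\epsilon_1\qquad\text{on }\mathbb R^n .
$$
This holds for every sequence of queries, finite or infinite, and the procedure needs to know only $L$. Each of the four error terms is necessary up to an absolute constant (Theorem 3.9).

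A second procedure does the same for derivatives of any order, so Newton-type methods are covered. Its loss is polylogarithmic in the number of queries or polynomial in $n$, whichever is smaller. The convergence and complexity theory of any deterministic method can therefore be applied to its noisy runs.

We work this out for interior-point methods applied to (1.1). The classical barrier method, with the ordinary Armijo rule, can drive its barrier parameter to zero and attains error bounds that do not deteriorate along the way (Theorem 4.3). It identifies the active set at a fixed noise level (Theorem 4.5), which establishes the behavior conjectured in [8] for methods with repaired evaluations. The primal-dual method converges quadratically to a point near the solution (Theorem 5.3).

### 1.2 Literature Review

Noise-tolerant variants have been designed for line-search, BFGS, and trust-region methods [3, 17, 20], and for SQP methods with equality [16] and inequality constraints [15]. These variants use knowledge of the noise level. A typical guarantee is that the iterates reach, or keep returning to, a region whose size depends on the noise.

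For interior-point methods, [8] treats bound constraints, with a global threshold that depends on the barrier parameter. Curtis, Dezfulian, and Wächter [5] allow noisy nonlinear constraints, but analyze a single barrier subproblem and leave the case of a vanishing barrier parameter open. Curtis, Robinson, and Zebiane [6] identify the active set from a given point near a minimizer by solving an auxiliary problem. They also show that identification at a fixed noise level is impossible in general without strict complementarity.

The idea of converting inexact answers online into exact answers for a nearby function is due to Kerger, Molinaro, Jiang, and Basu [11], whose work is the closest to ours. Their results require convexity. For smooth functions and $T$ queries, their error grows linearly in $T$ and their Lipschitz constant grows by a factor of order $\sqrt{nT}$. We need no convexity and have neither loss. On the other hand, their construction preserves convexity and ours does not. We know of no earlier transfer theorem for smooth nonconvex problems.

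Our tools come from extension theory. Extensions with Lipschitz gradient and dimension-free constants go back to Wells [19]. We use envelopes in the manner of Lasry and Lions [12], Ilmanen's insertion lemma [4], and the extension formulas in [1, 7]. Fefferman [10] studies interpolation of data with errors. All of these results assume that the data are given in advance. The exponential cutoffs in our second procedure are a smooth analogue of the random partitions in [2, 13].

### 1.3 Notation

The norm $\|\cdot\|$ is Euclidean. For a symmetric multilinear form $A$ it is the operator norm, which equals $\max_{\|v\|=1}|A[v,\dots,v]|$. We write $C^p_L$ for the $p$ times differentiable functions on $\mathbb R^n$ whose $p$th derivative is $L$-Lipschitz. The matrix $\nabla c(x)$ has columns $\nabla c_i(x)$, the vector of ones is $\mathbf 1$, and $t_+=\max\{t,0\}$. LICQ stands for linear independence of the active constraint gradients.

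### 1.4 Organization

Section 2 presents the two repair procedures, and Section 3 proves the transfer theorem and the lower bounds. Sections 4 and 5 treat the global and local convergence of interior-point methods. Section 6 concludes.

## 2 Optimization with repaired function evaluations

### 2.1 Noisy evaluations and surrogates

Each problem function is handled separately. Let $h$ denote any one of $f,c_1,\dots,c_m$, and let $p\ge1$.

**Assumption 2.1.** We have $h\in C^p_L$ with $L>0$. When called at $x$, the oracle returns a polynomial $T$ of degree at most $p$ with
$$
\|\nabla^jT(x)-\nabla^jh(x)\|\le\epsilon_j,\qquad j=0,\dots,p,
$$
where $\epsilon_0>0$ and $\epsilon_1,\dots,\epsilon_p\ge0$.

The errors may depend on the whole history and may differ between calls at the same point.

**Definition 2.2.** A *repair procedure* receives queries $x_1,x_2,\dots$ one at a time and calls the oracle only at queried points. It answers $x_k$ with a polynomial $P_k$ of degree at most $p$ before it sees $x_{k+1}$. A *surrogate* for a run is a function $\hat h\in C^p(\mathbb R^n)$ whose Taylor polynomial of degree $p$ at $x_k$ is $P_k$ for every $k$.

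The surrogate is needed only in the analysis. It may depend on $h$ and on the entire run.

### 2.2 A first-order repair procedure

Let $p=1$ and $M=13L$. We call $w:\mathbb R^n\to\mathbb R$ *semiconvex* if $w+\frac M2\|\cdot\|^2$ is convex, and *semiconcave* if $-w$ is semiconvex. Functions in $C^1_M$ have both properties. Finite suprema of semiconvex functions are semiconvex, and finite infima of semiconcave functions are semiconcave; here "finite" refers to the values, not to the number of functions. The *lower envelope* of a function is its largest semiconvex minorant, and the *upper envelope* is its smallest semiconcave majorant.

> **Algorithm 1: First-order repair.** Require: $L$. For $k=1,2,\dots$:
>
> 1. Receive $x_k$, obtain $T_k$ from the oracle, and set $b_k(x)=T_k(x)+L\|x-x_k\|^2$.
> 2. Let $V_k$ be the lower envelope of $\min\{b_k,q_1^+,\dots,q_{k-1}^+\}$.
> 3. Let $W_k$ be the upper envelope of $\max\{V_k,q_1^-,\dots,q_{k-1}^-\}$.
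> 4. Return $P_k(x)=W_k(x_k)+\nabla W_k(x_k)^T(x-x_k)$, and set $q_k^\pm(x)=P_k(x)\pm\frac M2\|x-x_k\|^2$.

The paraboloids record what has been promised to the solver: every function in $C^1_M$ that matches the $j$th answer lies between $q_j^-$ and $q_j^+$. Step 2 pushes the new model below the upper paraboloids, and Step 3 lifts it above the lower ones. Appendix A shows that $P_k$ is obtained from one second-order cone program.

### 2.3 A repair procedure of arbitrary order

Fix a smooth function $\gamma:\mathbb R\to[0,1]$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$. Let $K\le\infty$ be a bound on the number of queries, and define
$$
N=\min\{K,5^n\},\qquad \lambda=1+\log N,\qquad \psi(t)=\bigl(1-\gamma(t-1)\bigr)e^{-\lambda\gamma(t)} .
$$
Then $\psi=1$ for $t\le1$ and $\psi=0$ for $t\ge3$. Given a radius $r>0$ and a list of points $a_1,a_2,\dots$, called *anchors*, let
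$$
\psi_i(x)=\psi\!\left(\frac{\|x-a_i\|^2}{r^2}\right),\qquad \pi_i=\psi_i\prod_{j<i}(1-\psi_j). \tag{2.1}
$$

> **Algorithm 2: Repair of order $p$.** Require: $r$, $K$. Start with no anchors. For $k=1,2,\dots$:
>
> 1. Receive $x_k$. If no anchor is at distance less than $r$ from $x_k$, append $x_k$ as a new anchor $a_i$ and store the oracle's polynomial $T_i$ at $a_i$.
> 2. Return the Taylor polynomial of degree $p$ at $x_k$ of $\sum_i\pi_iT_i$, summed over the current anchors.

The anchors are at least $r$ apart. If the queries stay bounded, the oracle is therefore called only finitely often.

## 3 The transfer theorem

Assumption 2.1 is in force throughout this section.

### 3.1 Analysis of the first-order procedure

Let $p=1$ and define
$$
\eta=\epsilon_0+\frac{\epsilon_1^2}{2L},\qquad \delta=\sqrt{56L\eta}\le 8\sqrt{L\epsilon_0}+6\epsilon_1 . \tag{3.1}
$$
The first lemma is known [1, 4]. We include its short proof.

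**Lemma 3.1.** *If $u$ is semiconcave and has a semiconvex minorant, then its lower envelope is in $C^1_M$. If $u$ is semiconvex and has a semiconcave majorant, then its upper envelope is in $C^1_M$.*

*Proof.* By symmetry it suffices to prove the first claim. The function $U=u+\frac M2\|\cdot\|^2$ satisfies $U(x+d)+U(x-d)\le2U(x)+2M\|d\|^2$. Its convex envelope $\bar U$ is finite, and the lower envelope of $u$ is $w=\bar U-\frac M2\|\cdot\|^2$. For every convex combination $x=\sum_i\theta_iz_i$,
$$
\bar U(x+d)+\bar U(x-d)\le\sum_i\theta_i\bigl(U(z_i+d)+U(z_i-d)\bigr)\le2\sum_i\theta_iU(z_i)+2M\|d\|^2 .
$$
Taking the infimum over such combinations and using the convexity of $\bar U$ gives
$$
|w(x+d)+w(x-d)-2w(x)|\le M\|d\|^2 .
$$
The mollifications of the continuous function $w$ satisfy the same inequality, so their Hessians have norm at most $M$. Passing to the limit yields $w\in C^1_M$. ∎

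The next lemma is the key step. It states an invariant that each new answer preserves with no loss.

**Lemma 3.2.** *Let $h_0=h-\eta$. Algorithm 1 is well defined, and for all $i$ and $j$,*
$$
h_0\le q_j^+,\qquad q_j^-\le h_0+4\eta,\qquad q_i^-\le q_j^+\qquad\text{on }\mathbb R^n. \tag{3.2}
$$

*Proof.* Suppose (3.2) holds for all indices below $k$, and write $t=\|x-x_k\|$. Since $|T_k(x)-h(x)|\le\epsilon_0+\epsilon_1t+\frac L2t^2\le\eta+Lt^2$, we have
$$
h_0(x)\le b_k(x)\le h_0(x)+2\eta+2Lt^2. \tag{3.3}
$$
Thus $h_0$ is a semiconvex minorant of $\min\{b_k,q_1^+,\dots,q_{k-1}^+\}$. Hence $V_k$ exists and $h_0\le V_k\le b_k$. Let $\xi=\max\{V_k,q_1^-,\dots,q_{k-1}^-\}$, which is semiconvex.

We construct a semiconcave majorant of $\xi$. Define $R>0$ by $6LR^2=4\eta$, and let
$$
Z(x)=h_0(x)+4\eta+6L(t-R)_+^2 .
$$
The squared distance to a ball has a 2-Lipschitz gradient, so $Z\in C^1_{13L}$. From $t^2\le\frac32R^2+3(t-R)_+^2$ we get $2Lt^2\le2\eta+6L(t-R)_+^2$. Then (3.3) gives $V_k\le b_k\le Z$. By the induction hypothesis, also $q_j^-\le Z$ for $j<k$. Hence $\xi\le Z$, and Lemma 3.1 shows that $W_k$ exists, lies in $C^1_M$, and satisfies
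$$
h_0\le\xi\le W_k\le Z. \tag{3.4}
$$

For $j<k$, the paraboloid $q_j^+$ is also a semiconcave majorant of $\xi$, so $q_j^-\le W_k\le q_j^+$. Since $W_k\in C^1_M$, we also have $q_k^-\le W_k\le q_k^+$. These inequalities and (3.4) prove the first and third claims in (3.2) for all indices up to $k$.

It remains to show that $D=q_k^--h_0$ is at most $4\eta$ everywhere. By (3.4), $D(x_k)\ge0$, and $D(x)\le4\eta$ whenever $t\le R$. Let $t>R$ and $\theta=R/t$. The function $D$ is strongly concave with modulus $M-L=12L$, so
$$
4\eta\ge D\bigl(x_k+\theta(x-x_k)\bigr)\ge(1-\theta)D(x_k)+\theta D(x)+6L\theta(1-\theta)t^2\ge\theta D(x)+(1-\theta)4\eta .
$$
The last step uses $6L\theta t^2\ge6LR^2=4\eta$. Therefore $D(x)\le4\eta$. ∎

**Theorem 3.3.** *Every finite or infinite run of Algorithm 1 has a surrogate $\hat h\in C^1_{13L}$ with*
$$
-\eta\le\hat h-h\le3\eta\qquad\text{and}\qquad\|\nabla\hat h-\nabla h\|\le\delta\qquad\text{on }\mathbb R^n. \tag{3.5}
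$$

*Proof.* Let $u=\min\{h_0+4\eta,\inf_jq_j^+\}$ and $w=\max\{h_0,\sup_jq_j^-\}$. Lemma 3.2 gives $h_0\le w\le u\le h_0+4\eta$. Moreover, $u$ is semiconcave and $w$ is semiconvex. By Lemma 3.1, the lower envelope $\hat h$ of $u$ is in $C^1_M$, and it lies between $w$ and $u$. This gives the first bound in (3.5). It also gives $q_j^-\le\hat h\le q_j^+$, so $P_j$ is the Taylor polynomial of $\hat h$ at $x_j$.

The error $E=\hat h-h$ is in $C^1_{14L}$. For any $x$ and $d=\nabla E(x)/(14L)$,
$$
4\eta\ge E(x+d)-E(x-d)\ge2\nabla E(x)^Td-14L\|d\|^2=\frac{\|\nabla E(x)\|^2}{14L},
$$
which is the second bound. ∎

**Remark 3.4.** Algorithm 1 does not use $\epsilon_0$ or $\epsilon_1$, so (3.5) holds with the noise levels that actually occur. In particular, exact evaluations pass through unchanged. If the noise levels are known and $\epsilon_1^2\ge L\epsilon_0$, as is typical of finite-difference gradients, one may replace $L$ by $\epsilon_1^2/\epsilon_0$. The two errors are then at most $5\epsilon_0$ and $10\epsilon_1$.

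### 3.2 Analysis of the procedure of arbitrary order

Here $C_p\ge1$ denotes constants that depend only on $p$ and the fixed function $\gamma$. For a point $x$, a unit vector $v$, and $s>0$, define
$$
[u]_s=\sum_{j=0}^{p+1}\frac{s^j}{j!}\,|\partial_v^ju(x)| .
$$
This quantity is subadditive, and the Leibniz rule gives $[uw]_s\le[u]_s[w]_s$. The following lemma controls all the weights together, even when exponentially many of them overlap.

**Lemma 3.5.** *There is a constant $C_p$ such that $\sum_i[\pi_i]_s\le10$ for $s=r/(4C_p\lambda)$ and all $x$ and $v$.*

*Proof.* If $\|x-a_i\|\ge2r$, then $\psi_i$ vanishes near $x$ and the anchor can be discarded. The open balls of radius $r/2$ around the remaining anchors are disjoint and lie in a ball of radius $5r/2$. Hence at most $N$ anchors remain.

For $t\le2$ we have $\psi=e^{-\lambda\gamma}$, so $|\psi^{(j)}|\le C_p\lambda^j\psi$ for $j\le p+1$. For $t\ge2$ we have $|\psi^{(j)}|\le C_pe^{-\lambda}\le C_p/N$. The first two derivatives of $\|x-a_i\|^2/r^2$ along $v$ are bounded by $4/r$ and $2/r^2$, and the higher ones vanish. After enlarging $C_p$, the chain rule gives
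$$
|\partial_v^j\psi_i(x)|\le(C_p\lambda/r)^j\bigl(\psi_i(x)+1/N\bigr),\qquad1\le j\le p+1 .
$$
Write $\psi_i$ for $\psi_i(x)$. Since $e^{1/4}-1<\frac12$,
$$
[\psi_i]_s\le\tfrac32\psi_i+\tfrac1{2N},\qquad[1-\psi_i]_s\le1-\tfrac12\psi_i+\tfrac1{2N}\le\bigl(1-\tfrac12\psi_i\bigr)\bigl(1+\tfrac1N\bigr).
$$
The sum $\sum_i\frac12\psi_i\prod_{j<i}(1-\frac12\psi_j)$ telescopes and is at most one. Therefore
$$
\sum_i[\pi_i]_s\le\bigl(1+\tfrac1N\bigr)^N\sum_i\bigl(\tfrac32\psi_i+\tfrac1{2N}\bigr)\prod_{j<i}\bigl(1-\tfrac12\psi_j\bigr)\le e\bigl(3+\tfrac12\bigr)<10 . \qquad ∎
$$

**Theorem 3.6.** *Let $\eta_r=Lr^{p+1}+\sum_{j=0}^p\epsilon_jr^j$. Every run of Algorithm 2 has a surrogate $\hat h$ such that*
$$
\|\nabla^j\hat h-\nabla^jh\|\le C_p(\lambda/r)^j\eta_r\quad\text{on }\mathbb R^n,\qquad j=0,\dots,p,
$$
*and $\nabla^p(\hat h-h)$ is Lipschitz with constant $C_p(\lambda/r)^{p+1}\eta_r$. In particular, the choice*
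$$
r=\max_{0\le j\le p}(\epsilon_j/L)^{1/(p+1-j)} \tag{3.6}
$$
*gives $\hat h\in C^p_{L'}$ with $L'=C_p\lambda^{p+1}L$, and $\|\nabla^j\hat h-\nabla^jh\|\le C_p\lambda^jLr^{p+1-j}$.*

*Proof.* Summing over all anchors of the run, define
$$
\hat h=h+\sum_i\pi_i(T_i-h).
$$
The sum is locally finite. When $x_k$ is answered, some current anchor $a_i$ satisfies $\|x_k-a_i\|<r$, so $\psi_i=1$ near $x_k$. Near $x_k$ we then have $\sum_{j\le i}\pi_j=1$ and $\pi_j=0$ for all $j>i$, including the anchors created later. Thus $\hat h$ agrees near $x_k$ with the function used in Step 2, and it is a surrogate.

By Rademacher's theorem, $h$ has a symmetric derivative of order $p+1$ with norm at most $L$ at almost every $x$. At such a point, if $\|x-a_i\|<2r$, Taylor's theorem and $2^l/l!\le2$ give
$$
\|\nabla^j(T_i-h)(x)\|\le2\eta_rr^{-j},\qquad j=0,\dots,p+1 .
$$
With $s\le r/4$ from Lemma 3.5, this yields $[T_i-h]_s\le3\eta_r$, and hence $[\hat h-h]_s\le30\eta_r$. So $\|\nabla^j(\hat h-h)\|\le30\,j!\,s^{-j}\eta_r$ almost everywhere for $j\le p+1$. For $j\le p$ this holds everywhere by continuity. For $j=p+1$ it bounds the Lipschitz constant of the locally Lipschitz map $\nabla^p(\hat h-h)$. Finally, (3.6) implies $\eta_r\le(p+2)Lr^{p+1}$. ∎

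### 3.3 Transfer to arbitrary solvers

A *solver of order $p$* is a deterministic algorithm that accesses $f$ and $c$ only through their values and derivatives up to order $p$, at points of its choice.

**Theorem 3.7.** *Let each of $f,c_1,\dots,c_m$ satisfy Assumption 2.1. Run a solver of order $p$ on the answers of separate copies of Algorithm 1 (if $p=1$) or of Algorithm 2. Then there are functions $\hat f,\hat c_1,\dots,\hat c_m$, satisfying the bounds of Theorem 3.3 or Theorem 3.6 respectively, such that the entire run coincides with the noise-free run of the solver on*
$$
\min_{x\in\mathbb R^n}\hat f(x)\quad\text{s.t.}\quad\hat c(x)\ge0. \tag{3.7}
$$
*Each query uses at most one noisy evaluation of each function.*

*Proof.* Take a surrogate for the complete query sequence of each function. If the two runs agree so far, the solver makes the same next query in both, and by Definition 2.2 it receives the same answer. The claim follows by induction. ∎

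**Remark 3.8.** Any convergence or complexity theorem for the solver applies to the noisy run, provided (3.7) meets its hypotheses. Lipschitz continuity of the $p$th derivatives is supplied by Theorems 3.3 and 3.6. The next two sections show how constraint qualifications and second-order conditions carry over. The proof does not use the form of (1.1), so equality constraints are covered as well. For a randomized solver the theorem holds for each realization. Guarantees in expectation need not transfer, since the surrogate depends on the realization.

### 3.4 Optimality of the error bounds

**Theorem 3.9.** *Let $n=p=1$, and consider any deterministic repair procedure, which may know $L$, $\epsilon_0$, and $\epsilon_1$. For each statement below there are a function $h$, an oracle satisfying Assumption 2.1, and at most two queries such that the statement holds for every surrogate $\hat h$:*

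1. *$\sup|\hat h-h|\ge\epsilon_0$;*
2. *$\sup|\hat h'-h'|\ge\epsilon_1$;*
3. *$\sup|\hat h-h|\ge\epsilon_1^2/(2M')$ if $\hat h\in C^1_{M'}$;*
4. *$\sup|\hat h'-h'|\ge\sqrt{L\epsilon_0/2}$.*

*Proof.* In each case the oracle returns the zero polynomial, which is admissible for two functions $\pm u$. The answers are the same for both, and we choose the sign of $h=\pm u$ afterwards. Let $E=\hat h-h$.

For statement 1, take $u\equiv\epsilon_0$ and query $0$.

For statements 2 and 3, take $u(x)=\epsilon_1x$ and query $0$. One sign gives $|E'(0)|\ge\epsilon_1$. If $\hat h\in C^1_{M'}$, then $E\in C^1_{M'}$, and so $|E(\epsilon_1/M')-E(-\epsilon_1/M')|\ge\epsilon_1^2/M'$.

For statement 4, let $d=\sqrt{8\epsilon_0/L}$. Let $u\in C^1_L$ equal $-\epsilon_0$ on $(-\infty,0]$, with $u''=L$ on $(0,d/2)$, $u''=-L$ on $(d/2,d)$, and $u''=0$ beyond $d$. Then $u(d)=\epsilon_0$ and $u'(0)=u'(d)=0$. Query $0$ and $d$. One sign gives $|E(d)-E(0)|\ge2\epsilon_0$, so $|E'|\ge2\epsilon_0/d=\sqrt{L\epsilon_0/2}$ at some point. ∎

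If the queries continue through a dense set, the same bounds hold for the errors in the answers themselves. Theorem 3.3 is thus optimal up to absolute constants among procedures that increase $L$ by a bounded factor.

## 4 Global convergence of a barrier method

In this section all problem functions satisfy Assumption 2.1 with $p=1$ and are repaired by Algorithm 1. For simplicity they share the constants $L$, $\epsilon_0$, and $\epsilon_1$, and $\eta$ and $\delta$ are given by (3.1). We apply the classical barrier method to
$$
\hat\varphi^\mu(x)=\hat f(x)-\mu\sum_{i=1}^m\log\hat c_i(x).
$$

> **Algorithm 3: Barrier method.** Require: $x=x_0$, $\nu\in(0,\frac12)$, and positive numbers $\mu_\ell\to0$. For $\ell=0,1,\dots$, with $\mu=\mu_\ell$:
>
> 1. While $\|\nabla\hat\varphi^\mu(x)\|>\mu$, compute $d=-G^{-1}\nabla\hat\varphi^\mu(x)$ and replace $x$ by $x+\alpha d$. Here $\alpha$ is the largest of $1,\frac12,\frac14,\dots$ with $\hat c(x+\alpha d)>0$ and $\hat\varphi^\mu(x+\alpha d)\le\hat\varphi^\mu(x)+\nu\alpha\nabla\hat\varphi^\mu(x)^Td$.
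> 2. Set $x^\ell=x$ and $y_i^\ell=\mu/\hat c_i(x)$ for all $i$.

The symmetric matrix $G$ may change at every step. We require only that its eigenvalues stay in a compact subset of $(0,\infty)$ while $\mu$ is fixed. The Armijo condition is not relaxed.

### 4.1 Global convergence analysis

**Assumption 4.1.** We have $c(x_0)>\eta\mathbf 1$, and the set $\mathcal X=\{x:c(x)\ge-3\eta\mathbf 1\}$ is bounded.

We call a pair $(x,y)$ *$\mu$-central* if
$$
\hat c(x)>0,\qquad y>0,\qquad y_i\hat c_i(x)\le\mu\ \text{ for all }i,\qquad\|\nabla\hat f(x)-\nabla\hat c(x)y\|\le\mu .
$$

**Lemma 4.2.** *Every $\mu$-central pair satisfies*
$$
c(x)\ge-3\eta\mathbf 1,\qquad|y_ic_i(x)|\le\mu+3\eta y_i,\qquad\|\nabla f(x)-\nabla c(x)y\|\le\mu+\delta(1+\|y\|_1). \tag{4.1}
$$

*Proof.* Apply (3.5) to each problem function. ∎

**Theorem 4.3.** *Suppose Assumption 4.1 holds.*

*(i) Every inner loop of Algorithm 3 terminates, and $(x^\ell,y^\ell)$ satisfies (4.1) with $\mu=\mu_\ell$ for every $\ell$.*

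*(ii) Suppose further that there is $\sigma\ge2\max\{\eta,\delta\}$ with the following property: for each $x\in\mathcal X$, some unit vector $v$ satisfies $\nabla c_i(x)^Tv\ge\sigma$ for all $i$ with $c_i(x)\le\sigma$. Let $B=\max_{\mathcal X}\|\nabla f\|$ and $Y=1+2B/\sigma$. Then $\{(x^\ell,y^\ell)\}$ is bounded, and each of its limit points $(x,y)$ satisfies $y\ge0$ and*
$$
c(x)\ge-3\eta\mathbf 1,\qquad\sum_i|y_ic_i(x)|\le3Y\eta,\qquad\|\nabla f(x)-\nabla c(x)y\|\le(1+Y)\delta .
$$

*Proof.* Theorem 3.3 provides surrogates for the run whether or not its loops terminate. By (3.5), $\hat c(x_0)>0$ and $\{x:\hat c(x)>0\}\subseteq\mathcal X$.

Fix $\mu$, and consider the sublevel set of $\hat\varphi^\mu$ defined by the starting point of the inner loop. Since $\hat f$ and $\hat c$ are bounded on $\mathcal X$, each $\hat c_i$ is bounded away from zero on this set, and the set is compact. Hence there is a fixed radius such that, on the balls of this radius around its points, $\hat c>0$ and $\nabla\hat\varphi^\mu$ is Lipschitz with a common constant. The directions $d$ are bounded, so backtracking ends with $\alpha$ bounded away from zero. Every step taken with $\|\nabla\hat\varphi^\mu\|>\mu$ therefore reduces $\hat\varphi^\mu$ by a fixed amount, and the loop ends. Its output is $\mu$-central, so Lemma 4.2 proves (i).

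For (ii), let $J=\{i:c_i(x^\ell)\le\sigma\}$, and let $v$ be the unit vector at $x^\ell$. For $i\notin J$ we have $\hat c_i(x^\ell)\ge\sigma/2$, so $y_i^\ell\le2\mu_\ell/\sigma$. For $i\in J$ we have $\nabla\hat c_i(x^\ell)^Tv\ge\sigma/2$. Taking the inner product of $v$ with $\nabla\hat f(x^\ell)-\nabla\hat c(x^\ell)y^\ell$ gives
$$
\frac\sigma2\sum_{i\in J}y_i^\ell\le B+\delta+O(\mu_\ell).
$$
Thus $\limsup_\ell\|y^\ell\|_1\le Y$, and we can pass to the limit in (4.1). ∎

**Remark 4.4.** Part (i) needs no constraint qualification. After division by $1+\|y\|_1$, the last two inequalities in (4.1) are Fritz John conditions with errors $\mu+3\eta$ and $\mu+\delta$. The hypothesis of part (ii) is a uniform Mangasarian–Fromovitz condition. If $\eta$ is known and $c(x_0)>4\eta\mathbf 1$, one can pass $\hat c-3\eta\mathbf 1$ to the solver instead of $\hat c$. All accepted iterates are then strictly feasible for the true problem.

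### 4.2 Identification of the active set

**Theorem 4.5.** *Let $\mathcal C$ be a compact set containing a KKT point of (1.1). Suppose LICQ holds at every feasible point in $\mathcal C$, and strict complementarity holds at every KKT point in $\mathcal C$. Then there is $\kappa>0$ with the following property. For every $\rho>0$ there is $\zeta>0$ such that, if $\eta\le\zeta$ and $\mu\le\zeta$, each $\mu$-central pair $(x,y)$ with $x\in\mathcal C$ lies within $\rho$ of a KKT pair $(x_*,y_*)$ whose active set $\mathcal A$ satisfies*
$$
\hat c_i(x)\le\frac\mu\kappa\ \text{ and }\ y_i\ge\kappa\quad(i\in\mathcal A),\qquad\qquad\hat c_i(x)\ge\kappa\ \text{ and }\ y_i\le\frac\mu\kappa\quad(i\notin\mathcal A).
$$
*Moreover, $\mathcal A=\{i:\hat c_i(x)<y_i\}$.*

*Proof.* Let $\mathcal K$ be the set of KKT pairs $(x_*,y_*)$ with $x_*\in\mathcal C$. Consider any sequence of pairs with $x\in\mathcal C$ and $y\ge0$ that satisfy (4.1) with $\eta$, $\delta$, and $\mu$ tending to zero. Along a subsequence, $x\to\bar x\in\mathcal C$ and $(1,y)/(1+\|y\|_1)\to(t,\bar y)$. The limit satisfies
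$$
c(\bar x)\ge0,\qquad\bar y_ic_i(\bar x)=0,\qquad t\nabla f(\bar x)=\nabla c(\bar x)\bar y,\qquad t+\|\bar y\|_1=1 .
$$
LICQ rules out $t=0$, so the subsequence converges to a point of $\mathcal K$.

This has two consequences. First, $\mathcal K$ is compact, and strict complementarity gives
$$
\kappa:=\tfrac12\min_{(x_*,y_*)\in\mathcal K}\ \min_i\ \bigl(c_i(x_*)+y_{*,i}\bigr)>0 .
$$
Second, by Lemma 4.2, $\mu$-central pairs with $x\in\mathcal C$ approach $\mathcal K$ as $\eta,\mu\to0$, uniformly over all runs.

Hence, for small $\zeta<\kappa^2$, the nearest pair in $\mathcal K$ is within $\rho$ and satisfies $|y_i-y_{*,i}|\le\kappa$ and $|\hat c_i(x)-c_i(x_*)|\le\kappa$ for all $i$. This gives $y_i\ge\kappa$ for $i\in\mathcal A$ and $\hat c_i(x)\ge\kappa$ for $i\notin\mathcal A$. The other two bounds follow from $y_i\hat c_i(x)\le\mu$, and the last claim follows from $\mu/\kappa<\kappa$. ∎

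**Remark 4.6.** The noise level stays fixed while $\mu\to0$. The slacks $\hat c_i(x)$ of the active constraints nevertheless vanish at the rate $\mu$, as observed for bounds in [8]. Taking $\mathcal C$ to be a small ball around a solution gives a local result. If the hypotheses hold on a set $\mathcal C\supseteq\mathcal X$, the conclusion applies to all late outer iterates of Algorithm 3, from any starting point satisfying Assumption 4.1.

## 5 Local convergence of a primal-dual method

We now use noisy second derivatives. They are repaired by Algorithm 2 with $p=2$, $K=\infty$, and $r$ from (3.6).

**Assumption 5.1.** All problem functions satisfy Assumption 2.1 with $p=2$. The KKT pair $(x_*,y_*)$, with active set $\mathcal A$ and inactive set $\mathcal I$, satisfies LICQ and strict complementarity. The matrix $H=\nabla^2f(x_*)-\sum_iy_{*,i}\nabla^2c_i(x_*)$ is positive definite on the null space of $\nabla c_{\mathcal A}(x_*)^T$.

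Let $z=(x,s,y)$ and $z_*=(x_*,c(x_*),y_*)$, and define
$$
\Phi(z)=\bigl(\nabla f(x)-\nabla c(x)y,\ \ c(x)-s,\ \ \operatorname{diag}(s)y\bigr).
$$
Define $\hat\Phi$ in the same way from the surrogates. The standard primal-dual iteration sets $\mu_k=\|\hat\Phi(z_k)\|^2$ and $\tau_k=1-\|\hat\Phi(z_k)\|$, and computes
$$
\hat\Phi'(z_k)\Delta_k=-\hat\Phi(z_k)+\mu_k(0,0,\mathbf 1),\qquad z_{k+1}=z_k+\alpha_k\Delta_k. \tag{5.1}
$$
Here $\alpha_k$ is the largest step in $(0,1]$ with $(s_{k+1},y_{k+1})\ge(1-\tau_k)(s_k,y_k)$. Below, constants in $O(\cdot)$ depend only on the true problem, $z_*$, and $L$.

**Lemma 5.2.** *Suppose Assumption 5.1 holds. There are a closed ball $\mathcal B$ around $z_*$ and a constant $\kappa>0$ such that the following hold for all sufficiently small $r$ and all surrogates from Theorem 3.6.*

*(i) On $\mathcal B$, we have $y_{\mathcal A}\ge\kappa\mathbf 1$ and $s_{\mathcal I}\ge\kappa\mathbf 1$. The norms of $\hat\Phi'$ and its inverse, and the Lipschitz constant of $\hat\Phi'$, are $O(1)$.*

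*(ii) The map $\hat\Phi$ has a unique zero $\hat z$ in $\mathcal B$. It satisfies $\|\hat z-z_*\|=O(r^2)$, $\hat s_{\mathcal A}=0$, and $\hat y_{\mathcal I}=0$.*

*Proof.* Suppose $\Phi'(z_*)(\Delta x,\Delta s,\Delta y)=0$. Strict complementarity gives $\Delta s_{\mathcal A}=0$ and $\Delta y_{\mathcal I}=0$. Then $\nabla c_{\mathcal A}(x_*)^T\Delta x=0$ and $H\Delta x=\nabla c_{\mathcal A}(x_*)\Delta y_{\mathcal A}$, so $\Delta x=0$. It follows that $\Delta s=0$ and, by LICQ, $\Delta y=0$. Hence $\Phi'(z_*)$ is nonsingular.

By Theorem 3.6, on a bounded set we have $\hat\Phi-\Phi=O(r^2)$ and $\hat\Phi'-\Phi'=O(r)$, and $\hat\Phi'$ has Lipschitz constant $O(1)$. Choose $\mathcal B$ so small that the bounds on $y_{\mathcal A}$ and $s_{\mathcal I}$ hold and $\|I-\Phi'(z_*)^{-1}\Phi'(z)\|\le\frac14$ on $\mathcal B$. For small $r$ we get $\|I-\Phi'(z_*)^{-1}\hat\Phi'(z)\|\le\frac12$ on $\mathcal B$, which proves (i).

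The map $z\mapsto z-\Phi'(z_*)^{-1}\hat\Phi(z)$ is thus a contraction on $\mathcal B$ that moves $z_*$ by $O(r^2)$. For small $r$ it maps $\mathcal B$ into itself, and its fixed point $\hat z$ is within $O(r^2)$ of $z_*$. The zero components follow from $\hat s_i\hat y_i=0$ and (i). ∎

**Theorem 5.3.** *Suppose Assumption 5.1 holds. There are constants $\rho,\bar r,C>0$, independent of the noise, with the following property. If $r\le\bar r$, $\|z_0-z_*\|\le\rho$, and $(s_0,y_0)>0$, then iteration (5.1) is well defined and converges to a point $\hat z$ with*
$$
\|z_{k+1}-\hat z\|\le C\|z_k-\hat z\|^2,\qquad\|\hat z-z_*\|\le C\bigl(\epsilon_0^{2/3}+\epsilon_1+\epsilon_2^2\bigr).
$$
*Moreover, $\hat s_i=0<\hat y_i$ for $i\in\mathcal A$, and $\hat y_i=0<\hat s_i$ for $i\in\mathcal I$.*

*Proof.* Take surrogates for the run, ending it at the first breakdown if there is one, and let $\hat z$ be the zero from Lemma 5.2. The bound on $\|\hat z-z_*\|$ and the sign pattern follow from that lemma and (3.6). The rest is the classical noise-free argument [9, 18].

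Let $z_k\in\mathcal B$ with $(s_k,y_k)>0$, and let $e_k=\|z_k-\hat z\|$ be small. Then $0<\|\hat\Phi(z_k)\|=O(e_k)$, so $\tau_k\in(0,1)$ and $\mu_k=O(e_k^2)$. The Newton estimate gives $\|z_k+\Delta_k-\hat z\|=O(e_k^2)$ and $\|\Delta_k\|=O(e_k)$. The last block of (5.1) reads
$$
\frac{\Delta s_{k,i}}{s_{k,i}}+\frac{\Delta y_{k,i}}{y_{k,i}}=\frac{\mu_k}{s_{k,i}y_{k,i}}-1\ge-1 .
$$
One of $s_{k,i}$ and $y_{k,i}$ is at least $\kappa$. The corresponding ratio is $O(e_k)$, so the other ratio is at least $-1-O(e_k)$. Therefore $\alpha_k\ge\tau_k/(1+O(e_k))=1-O(e_k)$, and
$$
e_{k+1}\le\|z_k+\Delta_k-\hat z\|+(1-\alpha_k)\|\Delta_k\|\le Ce_k^2 .
$$
Since $e_0\le\rho+O(r^2)$, small $\rho$ and $\bar r$ ensure that $e_k$ at least halves at every step. The iterates then stay in $\mathcal B$ with $(s_k,y_k)>0$, and no breakdown occurs. ∎

**Remark 5.4.** The limit $\hat z$ depends on the noise that occurred, but the iterates converge to it, and the solver's own stopping test is eventually met at any positive tolerance. The local result in [8] only confines the iterates to a neighborhood. For bound constraints, however, the radius of that neighborhood is $O(\epsilon_1)$, without the terms in $\epsilon_0$ and $\epsilon_2$ that appear here.

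## 6 Concluding remarks

Bounded noise does not require a separate convergence theory for each smooth optimization method. After repair, a noisy run is an exact run on a nearby smooth problem. Interior-point methods with general inequality constraints therefore keep their global convergence, active-set identification, and quadratic local rate, up to an error set by the noise.

Our results assume exact arithmetic in the repair step, and we have not tested the procedures numerically. Algorithm 1 solves a convex program that grows with the number of queries, whereas Algorithm 2 is given by an explicit formula. We do not know whether the factor $\lambda$ in Theorem 3.6 is necessary for $p\ge2$.

## Appendix A. Computing the answers of Algorithm 1

After translating and subtracting an affine function, assume $x_k=0$ and $T_k=0$. Let $\beta_j^\pm=q_j^\pm(0)$ and $g_j^\pm=\nabla q_j^\pm(0)$. Sums below run over $1\le j<k$. We read $0/0$ as $0$ and a positive number over $0$ as $+\infty$.

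**Lemma A.1.** *We have $P_k(x)=\beta+g^Tx$, where $(\beta,g)$ is uniquely determined by minimizing $\beta$ over $(\beta,g,\theta)$, with $\theta=(\theta_0,\dots,\theta_{k-1})$ in the unit simplex, subject to*
$$
\beta-\beta_j^-\ge\frac{\|g-g_j^-\|^2}{4M}\qquad(1\le j<k), \tag{A.1}
$$
$$
\beta-\frac{\|g\|^2}{4M}-\sum_j\theta_j\Bigl(\beta_j^+-\frac{\|g_j^+\|^2}{4M}\Bigr)\ge\frac{15}{44M}\cdot\frac{\|g-\sum_j\theta_jg_j^+\|^2}{\theta_0}. \tag{A.2}
$$

*Proof.* Let $Q(x)=\beta+g^Tx+\frac M2\|x\|^2$. If $Q$ majorizes $V_k$ and every $q_j^-$ with $j<k$, then $Q\ge W_k$. In that case $\beta\ge W_k(0)$, with equality only if $g=\nabla W_k(0)$. The choice $Q=q_k^+$ attains equality. Minimizing $Q-q_j^-$ shows that $Q\ge q_j^-$ is equivalent to (A.1). It remains to characterize $Q\ge V_k$.

Add $\frac M2\|\cdot\|^2$ to $Q$, $b_k$, and $q_j^+$, and take convex conjugates. This gives, respectively,
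$$
F(w)=\frac{\|w-g\|^2}{4M}-\beta,\qquad F_0(w)=\frac{13\|w\|^2}{30M},\qquad F_j(w)=\frac{\|w-g_j^+\|^2}{4M}-\beta_j^+ .
$$
The conjugate of $V_k+\frac M2\|\cdot\|^2$ is $\max_{0\le j<k}F_j$. So $Q\ge V_k$ holds if and only if $\max_{0\le j<k}(F_j-F)\ge0$ everywhere. Each $F_j-F$ is convex. By the minimax theorem, the condition is equivalent to $\theta_0F_0+\sum_j\theta_jF_j-F\ge0$ for some $\theta$ in the simplex. Minimizing this quadratic over $w$ gives (A.2). ∎
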